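\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\renewcommand{\qedsymbol}{$\bullet$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pro}{\mathrm{prod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sig}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\wtil}{\widetilde}
\newcommand{\demph}{\textbf}
\newcommand{\by}[1]{\overset{\tau_{#1}}{\longmapsto}}

\begin{document}

\title{\bf A short proof of the Crisp--Paris theorem on the subgroup generated by powers of the generators of an Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raise each standard generator of an Artin group to some power at least $2$. Crisp and Paris, settling a conjecture of Tits, showed that all relations among these powers follow from the commutation relations among the generators. We give a short algebraic proof of their theorem, for all Artin groups and all such exponents. Their surfaces, mapping class groups and groupoids are replaced by one explicit substitution in a free group, and the key step becomes an observation about cancellation in a reduced word.
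\end{abstract}

\section{Introduction}

Fix a finite set $S$ and a \demph{Coxeter matrix} $(m_{s,t})_{s,t\in S}$, that is, a symmetric matrix with $1$ on the diagonal and all other entries in $\{2,3,\dots\}\cup\{\infty\}$. We call $s$ and $t$ \demph{neighbours}, and write $s\sim t$, when $3\leq m_{s,t}\leq\infty$. The \demph{Coxeter graph} $\Gamma$ has vertex set $S$ and an edge labelled $m_{s,t}$ for each pair of neighbours. It is of \demph{small type} if every label is $3$. Writing $\pro(x,y;m)$ for the alternating product $xyx\cdots$ with $m$ factors, one defines the \demph{Artin group} of $\Gamma$ by
\[
A(\Gamma)=\langle\, \sig_s,\ s\in S\mid \pro(\sig_s,\sig_t;m_{s,t})=\pro(\sig_t,\sig_s;m_{s,t})\text{ if } 2\leq m_{s,t}<\infty\,\rangle\,.
\]

A conjecture of Tits, recorded by Appel and Schupp \cite{AS}, predicted that the squares $\sig_s^2$ satisfy no relations beyond those coming from commuting generators. Crisp and Paris \cite{CP} established it in the following stronger form, of which this paper gives a simpler proof.

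\begin{thm}[Crisp--Paris]\label{main}
For any Coxeter graph $\Gamma$ and any integers $m_s\geq 2$, $s\in S$, the homomorphism
\[
f: H(\Gamma)=\langle\, T_s,\ s\in S\mid T_sT_t=T_tT_s\text{ if }m_{s,t}=2\,\rangle\longrightarrow A(\Gamma)
\]
given by $f(T_s)=\sig_s^{m_s}$ is injective.
\end{thm}

\begin{corollary}[The Tits Conjecture]
In every Artin group, the relations $\sig_s^2\sig_t^2=\sig_t^2\sig_s^2$ with $m_{s,t}=2$ are defining relations for the subgroup generated by the $\sig_s^2$.
\end{corollary}

Before \cite{CP}, the conjecture was known for extra-large type (Appel and Schupp \cite{AS}), for triangle-free groups (Pride \cite{Pride}), for braid groups (Droms, Lewin and Servatius \cite{DLS} up to five strings, Collins \cite{Coll} in general), for certain groups of small type (Humphries \cite{Hum}), and for locally reducible groups (Charney \cite{Ch}). Crisp and Paris reduce the general case to small type by a folding, as in \cite{JC}. They then represent the generators by Dehn twists of a surface glued from annuli (compare Perron and Vannier \cite{PV}), compute the action on a fundamental groupoid, and follow the appearance of squares of the core loops in reduced paths. Funar \cite{Fu} adapted this argument to other systems of curves. Koberda's theorem \cite{Ko}, applied to Artin groups by Jankiewicz and Schreve \cite{JS}, covers much more general mapping classes, but only for sufficiently large exponents. We know of no earlier proof of the full Theorem \ref{main} by another method.

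We keep the plan of \cite{CP}. The use of twists, the idea of following squares through an induction, and the folding all come from there; Propositions \ref{squares} and \ref{bip} below are the counterparts of \cite[Propositions 7, 9 and 10]{CP}. Our substitution (\ref{tau}) is an algebraic form of the effect of a Dehn twist on the arcs between consecutive crossings of a system of curves, which is computed in \cite[Section 2.2]{Fu}. Related actions of certain Artin groups on free groups were studied by Godelle \cite{Go}.

The simplification comes from two choices. First, in both \cite{CP} and \cite{Fu} each core loop is a member of the basis, so a twist inserts it together with conjugating paths whose cancellations have to be controlled. Here each loop is a cyclic word in an alphabet of its own, and a square is the square of any rotation of that word. A twist then inserts letters from its own alphabet only, and in the situation we need, no other letter ever cancels. Second, we unfold an arbitrary Coxeter graph in one step to a \emph{bipartite} graph of small type. For such a graph a single formula defines all the twists, and the Artin relations can be checked by hand. No topology remains, and infinite labels and disconnected graphs need no separate reductions. No result of \cite{CP} is assumed. Apart from the uniqueness of reduced words in a free group, we use only the classical fact that two minimal expressions of a permutation are related by braid relations.

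The action on a free group is constructed in Section \ref{S2}, where we also determine its effect on squares. Section \ref{S3} deduces Theorem \ref{main} for bipartite graphs of small type, and Section \ref{S4} passes to arbitrary Coxeter graphs.

\section{Representation by automorphisms of a free group}\label{S2}

In this section $\Gamma$ is bipartite and of small type. Choose a function $\ep:S\to\{\pm1\}$ taking opposite values on neighbours.

Let $F$ be the free group with one generator $x_{s,t}$ for each \emph{ordered} pair of neighbours $(s,t)$. We say that the letters $x_{s,t}$ and $x_{s,t}^{-1}$ have \demph{colour} $s$. For each $s\in S$, list the neighbours of $s$ in some order $t_1,\dots,t_d$, and put
\[
\al_{s,t_i}=x_{s,t_i}\cdots x_{s,t_d}\;x_{s,t_1}\cdots x_{s,t_{i-1}}\,.
\]
Thus $\al_{s,t}$ begins with $x_{s,t}$ and contains every generator of colour $s$ exactly once. For fixed $s$ these words are the rotations of one another, and any two of them differ both in their first letter and in their last letter.

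For $t\in S$, define an endomorphism $\tau_t$ of $F$ by
\begin{equation}\label{tau}
\tau_t(x_{s,t})=\al_{t,s}^{\,\ep(t)}\,x_{s,t}\quad\text{for all } s\sim t\,,
\end{equation}
all other generators being fixed. In particular $\tau_t$ fixes every letter of colour $t$. Hence it is an automorphism, and $\tau_t^k(x_{s,t})=\al_{t,s}^{\,k\ep(t)}x_{s,t}$ for all $k\in\Z$.

\begin{prop}\label{action}
The assignment $\sig_t\mapsto\tau_t$ defines a homomorphism $A(\Gamma)\to\Aut(F)$.
\end{prop}

\begin{proof}
Let $s\neq t$. The relation between $\tau_s$ and $\tau_t$ need only be checked on generators of the form $x_{r,s}$ or $x_{r,t}$, since both automorphisms fix all the others.

If $m_{s,t}=2$, then $\tau_t$ fixes $x_{r,s}$ and every letter of colour $s$. So $\tau_s\tau_t$ and $\tau_t\tau_s$ both send $x_{r,s}$ to $\tau_s(x_{r,s})$. By symmetry they also agree on $x_{r,t}$.

Let $m_{s,t}=3$, with $\ep(s)=1$ and $\ep(t)=-1$, say. Put $a=\al_{s,t}$ and $b=\al_{t,s}$, and let $K\leq F$ be the subgroup of elements fixed by both $\tau_s$ and $\tau_t$. In each of the words $a$ and $b$, all letters but the first lie in $K$. Therefore
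\[
\tau_s(a)=a\,,\qquad \tau_s(b)=ab\,,\qquad \tau_t(a)=b^{-1}a\,,\qquad \tau_t(b)=b\,.
\]
For $r\sim s$ we have $\al_{s,r}=cac^{-1}$, where $c$ is a proper (possibly empty) suffix of $a$, so that $c\in K$. We may then test the relation on $y=c^{-1}x_{r,s}$ instead of $x_{r,s}$, and this element satisfies $\tau_s(y)=ay$ and $\tau_t(y)=y$. In the same way, for $r\sim t$ we may replace $x_{r,t}$ by an element $z$ with $\tau_s(z)=z$ and $\tau_t(z)=b^{-1}z$. Now
\begin{align*}
&y\by{s} ay\by{t} b^{-1}ay\by{s} b^{-1}ay\,,\\
&y\by{t} y\by{s} ay\by{t} b^{-1}ay\,,\\[1ex]
&z\by{s} z\by{t} b^{-1}z\by{s} b^{-1}a^{-1}z\,,\\
&z\by{t} b^{-1}z\by{s} b^{-1}a^{-1}z\by{t} b^{-1}a^{-1}z\,.
\end{align*}
Hence $\tau_s\tau_t\tau_s=\tau_t\tau_s\tau_t$.
\end{proof}

An element of $F$ \demph{has a square of colour $s$} if its reduced word contains $\al_{s,r}^{2}$ or $\al_{s,r}^{-2}$, for some $r\sim s$, as a block of consecutive letters.

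\begin{prop}\label{squares}
Let $s\neq t$ and $|k|\geq2$, and let $w\in F$ have no square of colour $t$. If $\tau_t^k(w)$ has a square of colour $s$, then so does $w$, and $s\not\sim t$.
\end{prop}

\begin{proof}
Write the reduced word of $w$ as $u_0y_1u_1\cdots y_nu_n$, where the $y_i$ are the letters not of colour $t$ and the $u_i$ are possibly empty words of colour $t$. With $e=k\ep(t)$, put
\[
p_i=\al_{t,r}^{\,e}\ \text{ if } y_i=x_{r,t}^{-1}\,,\qquad\qquad
q_i=\al_{t,r}^{\,e}\ \text{ if } y_{i+1}=x_{r,t}\,,
\]
and let all the remaining $p_i$ and $q_i$, $0\leq i\leq n$, be $1$. By (\ref{tau}),
\begin{equation}\label{image}
\tau_t^k(w)=v_0y_1v_1\cdots y_nv_n\,,
\end{equation}
where $v_i$ is the reduced word of $p_i^{-1}u_iq_i$, again of colour $t$. We claim that
\begin{equation}\label{claim}
v_i=1\quad\Longrightarrow\quad u_i=p_i=q_i=1\,.
\end{equation}
Indeed, let $v_i=1$, so that $u_i=p_iq_i^{-1}$. If $p_i\neq q_i$, there is no cancellation in this product, because distinct rotations differ in their first letters and in their last letters. As $|e|\geq2$, the word $u_i$ then contains a square of colour $t$, against the hypothesis. So $p_i=q_i$ and $u_i=1$. If $p_i=q_i=\al_{t,r}^{\,e}$, then $y_iu_iy_{i+1}=x_{r,t}^{-1}x_{r,t}$, which cannot occur in a reduced word. This proves (\ref{claim}).

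By (\ref{claim}), the letters $y_i$ and $y_{i+1}$ are adjacent in (\ref{image}) only if they are adjacent in $w$. So the word (\ref{image}) is reduced, and any square of colour $s$ in it already occurs in $w$. Moreover, $p_i=q_i=1$ whenever $y_i,y_{i+1}$ are consecutive letters of this square. Hence a letter $x_{r,t}$ can stand only at the beginning of the square, and a letter $x_{r,t}^{-1}$ only at its end. If $s$ were a neighbour of $t$, however, the square would contain $x_{s,t}$ twice or $x_{s,t}^{-1}$ twice.
\end{proof}

\section{The bipartite case}\label{S3}

The following definition and lemma apply to any Coxeter graph. A word
\[
W=\sig_{s_\ell}^{k_\ell}\cdots\sig_{s_2}^{k_2}\sig_{s_1}^{k_1}\,,\qquad \ell\geq1\,,
\]
is \demph{admissible} if $|k_i|\geq2$ for all $i$ and if, whenever $s_i=s_j$ with $i<j$, one of $s_{i+1},\dots,s_{j-1}$ is a neighbour of $s_j$.

\begin{lemma}\label{adm}
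If no admissible word represents the identity of $A(\Gamma)$, then Theorem \ref{main} holds for $\Gamma$.
\end{lemma}

\begin{proof}
Write a nontrivial $h\in H(\Gamma)$ as $T_{s_\ell}^{n_\ell}\cdots T_{s_1}^{n_1}$ with $\ell$ as small as possible. Then $\ell\geq1$ and no $n_i$ is zero. If $s_i=s_j$ with $i<j$ and no neighbour of $s_j$ lies between them, then $T_{s_j}$ commutes with the intervening factors, and we can merge two factors, lowering $\ell$. So $f(h)$ is represented by an admissible word, with exponents $k_i=n_im_{s_i}$.
\end{proof}

\begin{prop}\label{bip}
If $\Gamma$ is bipartite and of small type, then no admissible word represents the identity of $A(\Gamma)$.
\end{prop}

\begin{proof}
Let $W$, written as above, be admissible. We may assume that $s_\ell$ has a neighbour $r$. If it has none, we join a new vertex to it by an edge labelled $3$; the hypotheses persist, and a word trivial in the old group is trivial in the new one. Put
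\[
w_0=x_{r,s_\ell}\,,\qquad w_j=\tau_{s_j}^{k_j}(w_{j-1})\quad(1\leq j\leq\ell)\,.
\]
Call $s\in S$ \demph{exposed at $j$} if $s=s_i$ for some $i\leq j$ such that none of $s_{i+1},\dots,s_j$ is a neighbour of $s$. Since $W$ is admissible, $s_j$ is never exposed at $j-1$.

We show by induction on $j$ that \emph{if $w_j$ has a square of colour $s$, then $s$ is exposed at $j$}. The single letter $w_0$ has no square. Let $j\geq1$. As $s_j$ is exposed at $j$, we may suppose that $s\neq s_j$. By induction, $w_{j-1}$ has no square of colour $s_j$. Proposition \ref{squares} therefore shows that $w_{j-1}$ has a square of colour $s$ and that $s\not\sim s_j$. So $s$ is exposed at $j-1$, and remains exposed at $j$.

In particular, $w_{\ell-1}$ has no square of colour $s_\ell$. But if $W$ represented the identity, Proposition \ref{action} would give $w_\ell=w_0$, and then
\[
w_{\ell-1}=\tau_{s_\ell}^{-k_\ell}(x_{r,s_\ell})=\al_{s_\ell,r}^{-k_\ell\ep(s_\ell)}\,x_{r,s_\ell}
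\]
would have such a square.
\end{proof}

\section{The general case}\label{S4}

For $m\geq2$, let $A_{m-1}$ be the path of small type with consecutive vertices $1,\dots,m-1$. Its Artin group is the braid group on $m$ strings. We need a well-known identity in this group (see \cite[Lemma 5.8]{BS}), and include a proof for completeness.

\begin{lemma}\label{half}
Let $P\in A(A_{m-1})$ be the product of the $\sig_i$ with $i$ odd, and $Q$ the product of those with $i$ even. Then $\pro(P,Q;m)=\pro(Q,P;m)$.
\end{lemma}

\begin{proof}
By the theorem of Matsumoto and Tits \cite[Theorem 3.3.1]{BB}, two expressions of minimal length for one permutation in the transpositions $(i,i+1)$ give the same braid when $(i,i+1)$ is replaced by $\sig_i$. Both sides of the identity are positive words of length $m(m-1)/2$, which is the number of inversions of the reversal $i\mapsto m+1-i$. So it is enough to see that both induce this permutation.

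Regard $\{1,\dots,m\}$ as the quotient of $\Z$ by the identifications $i\equiv i+2m$ and $i\equiv 1-i$. The permutations given by $P$ and $Q$ are induced by the maps $i\mapsto i-(-1)^i$ and $i\mapsto i+(-1)^i$ of $\Z$. Each map changes parity, so applying them alternately moves an integer steadily in one direction. After $m$ steps, $i$ has reached $i\pm m\equiv m+1-i$.
\end{proof}

Now let $\Gamma$ be any Coxeter graph. The following construction is an explicit variant of the foldings in \cite{JC}, \cite[Section 6]{CP} and \cite[Section 5]{Pa}. Choose an integer $N\geq2$ which is divisible by $m_{s,t}-1$ whenever $2\leq m_{s,t}<\infty$. Let $\wtil\Gamma$ be the graph of small type with vertex set $S\times\{1,\dots,N\}$ and the following edges: for each ordered pair $s\neq t$ and each $1\leq i<N$,
\begin{center}
join $(s,i)$ to $(t,i+1)$, unless $m_{s,t}$ is finite and $m_{s,t}-1$ divides $i$.
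\end{center}
The parity of the second coordinate shows that $\wtil\Gamma$ is bipartite.

Fix $s\neq t$ and consider the full subgraph on $\{s,t\}\times\{1,\dots,N\}$. If $m_{s,t}=\infty$, it consists of two paths with $N$ vertices, along which the first coordinate alternates between $s$ and $t$. If $m_{s,t}=m$ is finite, these two paths are cut into pieces with $m-1$ vertices each. In particular,
\begin{equation}\label{nbr}
\text{if $s\sim t$, then every vertex $(s,i)$ has a neighbour of the form $(t,j)$.}
\end{equation}
No two vertices with the same first coordinate are neighbours, so the factors in the product below commute.

\begin{prop}\label{fold}
The formula $\phi(\sig_s)=\sig_{(s,1)}\cdots\sig_{(s,N)}$ defines a homomorphism $\phi:A(\Gamma)\to A(\wtil\Gamma)$.
\end{prop}

\begin{proof}
Let $s\neq t$ with $m=m_{s,t}$ finite. Generators lying in different pieces of the subgraph just described commute, so the relation of length $m$ between $\phi(\sig_s)$ and $\phi(\sig_t)$ can be checked one piece at a time. Each piece is a copy of $A_{m-1}$, and contributes $P$ to one of these two elements and $Q$ to the other. Lemma \ref{half} gives the relation.
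\end{proof}

\begin{prop}\label{general}
For any Coxeter graph $\Gamma$, no admissible word represents the identity of $A(\Gamma)$.
\end{prop}

\begin{proof}
Let $W$ be admissible. Replacing each factor $\sig_s^k$ by the block $\sig_{(s,1)}^k\cdots\sig_{(s,N)}^k$ gives a word $\wtil W$ representing $\phi(W)$. Two factors of $\wtil W$ with the same index $(s,i)$ lie in different blocks. Between these blocks lies the block of some $t\sim s$, which involves a neighbour of $(s,i)$ by (\ref{nbr}). Thus $\wtil W$ is admissible for $\wtil\Gamma$, and $\phi(W)\neq1$ by Proposition \ref{bip}.
\end{proof}

Theorem \ref{main} follows from Proposition \ref{general} and Lemma \ref{adm}, and the Tits Conjecture is the case in which every $m_s$ equals $2$.

\end{document}
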